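\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj}{Finite-Size Conjecture}

\begin{document}
\title[Random minimal spanning trees in the plane]{On the finite-size corrections to the length of\\ random minimal spanning trees in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean length of the minimal spanning tree of Poisson points in a large planar convex body is expanded up to an error tending to zero. The expansion consists of an area term, a perimeter term, a universal constant and a contribution from each corner. For polygons the remainder decays with the same exponent as the critical window of continuum percolation, as predicted by Read. The corresponding three-term expansion is obtained for a fixed number of points.
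\end{abstract}

\maketitle

\section*{Introduction}
Write $L(X)$ for the length of the minimal spanning tree of a finite set $X\subset\R^2$. Following the work of Beardwood, Halton and Hammersley \cite{BHH} on tours, Steele \cite{Steele} showed that for $n$ uniform points in the unit square this length is asymptotic to $\beta\sqrt n$. Avram and Bertsimas \cite{AB} found a series for $\beta$ by counting percolation clusters. The mean length differs from $\beta\sqrt n$ by $O(1)$: see Jaillet \cite{Jaillet} for Poisson samples, and Alexander \cite{Alexander} and Redmond and Yukich \cite{RY} for samples of fixed size. For tours, Rhee \cite{Rhee} showed that the boundary really does contribute at this order.

Here we ask what the $O(1)$ consists of. Part of the answer is local, since the tree is less efficient near an edge or a corner of the domain. Part of it is not, since deciding whether an edge belongs to the tree can involve a critical percolation cluster as large as the domain. For the complete graph with independent weights, both kinds of correction were found by Cooper, Frieze, Ince, Janson and Spencer \cite{CFIJS}.

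\subsection*{The finite-size conjecture}
Let $K\subset\R^2$ be a convex body with area $A(K)$ and perimeter $P(K)$. Let $F_K(t)$ be the mean length of the minimal spanning tree of a unit-intensity Poisson process in $tK$. On the basis of non-rigorous scaling arguments, Read \cite{Read} made a prediction for lattice and Euclidean models which in this setting reads as follows.

\begin{conj}
The function $F_K(t)$ is a sum of bulk and boundary terms, which are integer powers of $t$, and a correction of order $t^{\theta}$. The exponent is $\theta=-1/\nu$, where $\nu$ is the correlation length exponent of percolation.
\end{conj}

A \emph{corner} of $K$ is a boundary point with more than one outward normal. There are at most countably many, and we write $\alpha_1,\alpha_2,\dots$ for their exterior angles. We prove in Theorem~\ref{Thm:Poisson} that there are constants $\beta,\gamma,\delta$ and a function $\kappa$, all independent of $K$, such that
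\[
F_K(t)=\beta A(K)t^2+\gamma P(K)t+\delta+\sum_i\kappa(\alpha_i)+Q_K(t),\qquad Q_K(t)\to0 .
\]
No smoothness of $K$ is assumed.

To describe $Q_K$, let $w(\ell)$ be the width of the interval of intensities in which the Poisson disc model crosses an $\ell\times\ell$ square with probability neither close to $0$ nor close to $1$. We use the finite-size definition of the correlation length exponent:
\[
-\frac1\nu:=\limsup_{\ell\to\infty}\frac{\log w(\ell)}{\log\ell}.
\]
Theorem~\ref{Thm:Exponent} states that
\[
\max_{K\text{ a convex polygon}}\ \limsup_{t\to\infty}\frac{\log|Q_K(t)|}{\log t}=-\frac1\nu<0 .
\]
This settles the conjecture for convex polygons in the plane, as an identity between exponents. We do not prove that the upper limit defining $\nu$ is a limit, or that $\nu$ has its expected value $4/3$; these are questions about percolation alone. Nor do we treat higher dimensions. Table~\ref{Table} lists some examples.

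\begin{table}[ht]
\begin{tabular}{|l|l|}
\hline
sample&mean length\\\hline
Poisson, disc of radius $t$&$\pi\beta t^2+2\pi\gamma t+\delta+o(1)$\\
Poisson, square of side $t$&$\beta t^2+4\gamma t+\delta+4\kappa(\pi/2)+O(t^{-1/\nu+\eps})$\\
$n$ points, unit square&$\beta\sqrt n+4\gamma+\bigl(\delta+4\kappa(\pi/2)+\beta/8+o(1)\bigr)/\sqrt n$\\
\hline
\end{tabular}
\medskip
\caption{Three cases of the expansion. Here $\eps>0$ is arbitrary.}
\label{Table}
\end{table}

\subsection*{What each section does}
The first section writes the length as an integral of cluster counts and gives the percolation estimates. The second expands the expected number of clusters of one size. Its main point is that, once the area and perimeter terms are removed, even near-critical clusters of diameter $R$ contribute only a power of $\log R$. Since they occur for a range of intensities of width $O(R^{-c})$, the contributions can be summed, and this is done in the third section. The fourth section finds the exponent of the remainder, and the fifth treats samples of fixed size.

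\section{The critical window of the disc model}
In this section we pass from trees to clusters and estimate large clusters inside and outside the critical window. The closed disc with centre $x$ and radius $s$ is $B(x,s)$. We fix $\Lambda\ge1$ and call a convex body $K$ \emph{$\tau$-round} if $B(z,\tau)\subset K\subset B(z,\Lambda\tau)$ for some $z$. Positive constants $c,C$ may change from line to line and, unless we say otherwise, depend only on $\Lambda$.

\subsection{Trees and clusters}
Let $N_r(X)$ be the number of components of the graph joining points of $X$ at distance at most $r$. By Kruskal's algorithm, the minimal spanning tree has $(N_r(X)-1)_+$ edges longer than $r$. Therefore
\begin{equation}\label{Eq:Kruskal}
L(X)=\int_0^\infty(N_r(X)-1)_+\,dr .
\end{equation}
This identity is also the basis of \cite{AB,CFIJS,Read}.

Scaling by $1/r$ changes the range to $1$ and the intensity to $\lambda=r^2$. From now on, points are \emph{adjacent} if their distance is at most $1$, components are \emph{clusters}, $N=N_1$, and $\Pi$ is a Poisson process of intensity $\lambda$ in the plane. The \emph{occupied} set is the union of the discs $B(x,\frac12)$ for $x\in\Pi$, and its components correspond to the clusters. Its complement is the \emph{vacant} set.

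\subsection{Crossing probabilities}
We use the Mecke formula, Russo's formula and the Poincar\'e and Harris--FKG inequalities for Poisson processes \cite{LP}, the BK inequality \cite{vdB}, and the following two results.
\begin{itemize}
\item[(F1)] There is a critical intensity $\lambda_c\in(0,\infty)$ at which, for each $k>0$, the probability of an occupied horizontal crossing of a $k\ell\times\ell$ rectangle is bounded away from $0$ and $1$ for $\ell\ge1$ \cite[Theorem~1.1]{ATT}.
\item[(F2)] For each integer $k\ge1$ there is an increasing homeomorphism $\psi_k$ of $[0,1]$ with the following property, for all $\lambda$ and $\ell$. If the occupied set crosses a $k\ell\times\ell$ rectangle the short way with probability $p$, then it crosses it the long way with probability at least $\psi_k(p)$. The same holds for the vacant set.
\end{itemize}
The second is proved in \cite[Theorem~1]{KST} for all positively associated bond percolations invariant under the symmetries of the square lattice, with $\psi_k$ independent of the model. To obtain the form above, declare an edge of a fine lattice open if it lies in the occupied (or vacant) set, and let the mesh tend to zero.

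Let $p(\lambda,\ell)$ be the probability of an occupied horizontal crossing of an $\ell\times\ell$ square. Fix $\eps_0>0$ so small that $\psi_3(1-\eps_0)\ge0.99$ and $\eps_0<p(\lambda_c,\ell)<1-\eps_0$ for all $\ell\ge1$. The \emph{critical window} is the interval
\[
I(\ell):=\{\lambda:\eps_0\le p(\lambda,\ell)\le1-\eps_0\}.
\]
It contains $\lambda_c$, and $w(\ell)$ denotes its length. The next lemma is standard, but we include the argument.

\begin{lemma}\label{Lem:Window}
For large $\ell$ we have $c/\ell\le w(\ell)\le C\ell^{-c}$.
\end{lemma}
\begin{proof}
Regard the restrictions of $\Pi$ to unit cells as independent variables. If $\lambda\le\lambda_c$, decide whether the square is crossed by exploring the occupied components that meet a uniformly random vertical line. If $\lambda\ge\lambda_c$, explore the vacant components that meet a random horizontal line. By (F1) and circuits in disjoint annuli, a path of the explored type reaches distance $s$ from a given cell with probability at most $Cs^{-c}$. So each cell is inspected with probability at most $C\ell^{-c}$.

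The inequality of \cite{OSSS}, used for such product spaces in \cite{DRT}, bounds the variance of an indicator by the sum over cells of the probability of inspection times the probability that resampling the cell changes the outcome. By the Poincar\'e inequality in each cell and Russo's formula, the latter probabilities sum to at most $2\lambda\,\partial_\lambda p$. Hence
\[
p(1-p)\le C\ell^{-c}\lambda\,\partial_\lambda p ,
\]
and integration gives the upper bound. For the lower bound, $\lambda\,\partial_\lambda p$ is the covariance of the crossing indicator with the number of points within distance $1$ of the square. So $\partial_\lambda p\le C\ell$ on $I(\ell)$.
\end{proof}

\subsection{Large clusters}
The letter $R$ always denotes one of $1,2,4,\dots$. For a sufficiently large constant $R_0$, put
\[
J(R):=I(R/\log^4R)\quad\text{if }R\ge R_0,\qquad J(R):=\emptyset\quad\text{otherwise}.
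\]
By Lemma~\ref{Lem:Window} we may assume $J(R)\subset[\lambda_c/2,2\lambda_c]$. Let $W_x$ be the greatest number of disjoint connected subsets of $\Pi$ that have diameter at least $R$ and meet $B(x,R)$. Each such subset contains one of diameter at most $R+1$ with the same properties, so $W_x$ depends only on the points in $B(x,4R)$.

\begin{lemma}\label{Lem:Inside}
If $\lambda\in J(R)$ then $\|W_x\|_2\le C\log^8R$.
\end{lemma}
\begin{proof}
Put $\ell=R/\log^4R$ and cover $B(x,R)$ by $C\log^8R$ squares of side $\ell$. Each subset being counted joins one of these squares to the outside of the concentric square of side $3\ell$. By (F2) and Harris--FKG, a vacant circuit prevents this with probability at least $c$. By the BK inequality, a given square has $j$ disjoint such connections with probability at most $(1-c)^j$.
\end{proof}

Outside the window the behaviour is nearly deterministic, right up to the boundary of the domain.

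\begin{lemma}\label{Lem:Outside}
Let $D$ be a convex body with $B(z,20R)\subset D$ and $\diam D\le100\Lambda R$.
\begin{enumerate}
\item With probability at least $1-CR^2e^{-c\lambda}$, every point of $D$ is within $\frac14$ of $\Pi\cap D$. In that case $\Pi\cap D$ is connected, and stays so when any point of $D$ is added.
\item If $R\ge R_0$ and $\lambda$ lies below $J(R)$, then $\Pi\cap D$ has a cluster of diameter at least $R/4$ with probability at most $C\lambda e^{-c\log^2R}$.
\item If $R\ge R_0$ and $\lambda$ lies above $J(R)$, then with probability at least $1-Ce^{-c(\lambda+\log^2R)}$ exactly one cluster of $\Pi\cap D$ has diameter at least $R/4$, and its diameter exceeds $2R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By convexity, for each $x\in D$ the set $D\cap B(x,\frac14)$ contains a cell of a fixed grid of mesh $c$. Take a union bound over the cells.

For the other parts put $\ell=R/\log^4R$. Let $q(s)$ be the probability that a $3s\times s$ rectangle has no long crossing, vacant in case (2) and occupied in case (3). By (F2), $q(\ell)\le0.01$. Seven crossings glue to a crossing of a $9s\times s$ rectangle, and a $9s\times3s$ rectangle contains two independent such rectangles. So $q(3s)\le49q(s)^2$, and iteration gives
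\begin{equation}\label{Eq:Renorm}
q(s)\le C\exp\bigl(-c\sqrt{s/\ell}\bigr)\qquad(s\ge\ell).
\end{equation}

(2) Such a cluster crosses the short way one of boundedly many rectangles of size $3s\times s$, where $s=R/100$. By \eqref{Eq:Renorm} this has probability at most $Ce^{-c\log^2R}$. It also requires two points in $D$, which has probability at most $C\lambda^2R^4$. Take the geometric mean of the two bounds.

(3) By (1) and another geometric mean, it suffices to bound the failure probability by $Ce^{-c\log^2R}$. By \eqref{Eq:Renorm} we may assume that there is an occupied circuit surrounding $B(z,2R)$ inside $B(z,9R)$. Its cluster has diameter greater than $2R$.

Let $S$ be a strip of width $h=R/\log^2R$, all of whose lines pass within $3R/2$ of $z$. Regard it as vertical. For $y\in S\cap D$, let $\eta_+(y)$ and $\eta_-(y)$ be the vertical distances from $y$ to the upper and lower boundary of $D$. By convexity these functions are $C$-Lipschitz, so they change by less than a constant $b$ between adjacent points. Call $S$ \emph{sealed} if a path of $\Pi\cap S\cap D$ joins $\{\eta_-\le\frac12\}$ to $\{\eta_+\le\frac12\}$. We claim that this has probability at least $c$.

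By \eqref{Eq:Renorm}, with probability at least $\frac12$ the middle third of $S$ has an occupied crossing from below $D$ to above $D$. Then a path in $S\cap D$ joins the layers $T_\pm=\{\eta_\pm\le b\}$. Condition on the points outside $T_+$. They determine the set $U$ of locations in $T_+$ adjacent to a point joined to $T_-$ by a path in $(S\cap D)\setminus T_+$. Reveal $T_+$ in order of decreasing $\eta_+$, stopping at the first point $y\in\Pi\cap U$, if there is one. The rest of $T_+$ still carries an independent Poisson process. The path extends from $y$ to $\{\eta_+\le\frac12\}$ provided that at most $C$ sets of area $c$, placed at intervals of $\frac14$ above $y$, each contain a point. Since $\lambda\ge\lambda_c$, this has probability at least $c$. Repeating the argument at the lower end proves the claim.

Now let $u,v\in D$ with $|u-v|\ge R/4$. Some point of $B(z,R/2)$ is at distance at least $R/2$ from the line $uv$. The line joining it to the midpoint of $u$ and $v$ separates them and stays at distance $cR$ from both. By approximation, there is a fixed family of at most $C$ lines meeting $B(z,R)$ such that every such pair is separated in this way by one of them. Close to each of these lines take $c\log^2R$ disjoint strips parallel to it. By independence, outside an event of probability $Ce^{-c\log^2R}$, each line has a sealed strip.

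A sealed strip contains a curve that joins its two boundary arcs and is covered by the discs of one cluster of $\Pi\cap D$. This curve meets the circuit. It also meets the edges of any cluster with points on both sides of the strip. So every cluster of diameter at least $R/4$ is the cluster of the circuit.
\end{proof}

Both regimes are summarized by the function
\[
\eps_R(\lambda):=\one_{J(R)}(\lambda)\log^8R+e^{-c_0(\lambda+\log^2R)},
\]
where $c_0>0$ is a sufficiently small constant. Lemma~\ref{Lem:Window} gives
\begin{equation}\label{Eq:Summable}
\sum_R\int_0^\infty(1+r^2)\,\eps_R(r^2)\,dr<\infty .
\end{equation}

\section{The number of clusters of one size}
Say that a cluster has \emph{size} $R$ if its diameter lies in $[R,2R)$, or in $[0,2)$ when $R=1$. Let $M_R(X)$ be the number of such clusters of $X$. In this section we expand $\E M_R(\Pi\cap K)$ twice: first with an error that is uniform in $R$ and $\lambda$, and then more precisely with $R$ and $\lambda$ fixed.

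\subsection{A local count and its variation}
Define
\[
f_x(X):=\sum_Y\frac{1}{A\bigl(Y+B(0,R)\bigr)},
\]
where the sum is over the clusters $Y$ of $X$ that have size $R$ and meet $B(x,R)$. Then $\int f_x(X)\,dx=M_R(X)$, and $f_x$ depends only on the points in $B:=B(x,4R)$. Distinct clusters are more than $1$ apart, so $f_x\le C$.

Fix a direction, and let $H_s$ be the half-plane with that outward normal in which $x$ has signed depth $s$, positive inside. The function
\[
g(s):=\E f_x(\Pi\cap H_s)
\]
depends neither on $x$ nor on the direction.

We need to know how much $f_x$ changes when a thin sliver is removed from a half-plane. The idea is to sweep the boundary across $B$ and note that few changes can occur in total. A similar use of translation invariance gives the half-plane three-arm exponent of percolation; see \cite{Nolin}.

\begin{lemma}\label{Lem:Local}
Let $K$ be a half-plane, or $\tau$-round with $\tau\ge20R$.
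\begin{enumerate}
\item $\E f_x(\Pi\cap K)\le C\lambda\eps_RR^{-2}$ and $\|f_x(\Pi\cap K)\|_2\le C\eps_RR^{-2}$.
\item There is a non-decreasing function $v\colon\R\to[0,C\lambda\eps_RR^{-2}]$, independent of $K$ and $x$, such that
\[
|\E f_x(\Pi\cap K)-g(s)|\le v(s)-v(s-h)
\]
whenever $h\ge0$ and $H_{s-h}\cap B\subset K\cap B\subset H_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\lambda\in J(R)$, so that $\lambda$ is of order $1$. Part (1) follows from $f_x\le W_x/\pi R^2$ and Lemma~\ref{Lem:Inside}. For a finite set $X$, let
\[
V(X):=\max\sum_j|f_x(X_{j+1})-f_x(X_j)|,
\]
where the maximum is over all ways of building $X$ from $X_0=\emptyset$ one point at a time. For $X\subset X'$ we have
\begin{equation}\label{Eq:Variation}
|f_x(X')-f_x(X)|\le V(X')-V(X).
\end{equation}

We claim that $V(X)\le2W_x/\pi R^2$ for $X\subset\Pi$. Call a cluster \emph{active} if it meets $B(x,R)$ and has diameter at least $R$. As an active cluster grows it stays active, and its contribution to $f_x$ does not increase. So adding a point can increase $f_x$ only by creating an active cluster that contains no previously active cluster. The increase is then at most $1/\pi R^2$. The clusters so created, each taken at its moment of creation, are disjoint, so there are at most $W_x$ of them. As $f_x\ge0$ and $f_x(\emptyset)=0$, the total decrease is at most the total increase. This proves the claim. By \eqref{Eq:Variation}, part (2) holds with $v(s)=\E V(\Pi\cap H_s\cap B)$.

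Now suppose that $\lambda\notin J(R)$. If $K$ meets $B$ then, by convexity, $D=K\cap B(x,50\Lambda R)$ satisfies the hypotheses of Lemma~\ref{Lem:Outside}. For $R\ge R_0$, deleting at most one point from a cluster of size $R$ leaves a cluster with diameter in $[R/4,2R)$. Apply parts (2) and (3) of that lemma, or part (1) if $R<R_0$. We find that $f_x(\Pi\cap K)$ is non-zero with probability at most
\[
p_0:=Ce^{-c(\lambda+\log^2R)},
\]
and that the same is true after any given point of $K\cap B$ is added. Without the added point the bound improves to $\lambda p_0$; when $R<R_0$ and $\lambda\le1$ this is because $B$ must contain a point. Since $f_x\le C$, part (1) follows.

Finally, $f_x(\Pi\cap K)=f_x(\Pi\cap H_s)$ unless $\Pi$ meets $\Sigma:=(H_s\setminus K)\cap B$. By the Mecke formula, the two means differ by at most
\[
\lambda\int_\Sigma\E\bigl[f_x(\Pi\cap K)+f_x\bigl((\Pi\cap H_s)\cup\{y\}\bigr)\bigr]\,dy\le C\lambda p_0A(\Sigma).
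\]
So we can take $v(s)=C\lambda p_0A(H_s\cap B)$.
\end{proof}

\subsection{The area and perimeter terms}
Define functions of $\lambda$ by
\[
a_R:=g(4R),\qquad b_R:=\int_{-4R}^{4R}\bigl(g(s)-a_R\one_{s>0}\bigr)\,ds,
\]
and define $\rho_R(K)$ by
\[
\E M_R(\Pi\cap K)=a_RA(K)+b_RP(K)+\rho_R(K).
\]

\begin{prop}\label{Prop:Uniform}
If $K$ is $\tau$-round with $\tau\ge20R$, then
\[
R^2a_R+R|b_R|+|\rho_R(K)|\le C\lambda\eps_R .
\]
\end{prop}
\begin{proof}
The first two bounds follow from Lemma~\ref{Lem:Local}(1). Let $s(x)$ be the signed distance from $x$ to $\partial K$, positive inside. For $|\sigma|\le4R$, the level set $\{s=\sigma\}$ is a convex curve of length $P(K)+O(R)$. For $\sigma<0$ this is Steiner's formula. For $\sigma>0$ it holds because $\{s\ge\sigma\}$ contains a copy of $K$ scaled by $1-\sigma/\tau$. The coarea formula now gives
\[
\int g(s(x))\,dx=a_RA(K)+b_RP(K)+O(\lambda\eps_R).
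\]
It remains to compare $g(s(x))$ with $\E f_x(\Pi\cap K)$. They agree if $|s(x)|>4R$.

Suppose that $|s(x)|\le4R$. Let $p$ be a nearest boundary point to $x$. Then $K$ lies in a supporting half-plane $H_{s(x)}$ at $p$, with outward normal $u$, say. Given $y\in B\setminus K$, let $p'$ be its nearest point in $K$ and put $u'=(y-p')/|y-p'|$, an outward normal at $p'$. We have $|p-y|\le8R$, $|p-p'|\le16R$ and $(p-y)\cdot u'<0$. Hence
\[
(p-y)\cdot u<8R|u-u'| .
\]
So Lemma~\ref{Lem:Local}(2) applies with $h$ equal to $8R$ times the oscillation of the normal over $\partial K\cap B(p,16R)$.

Since $K$ is round, two boundary points are joined by a boundary arc of length at most $C$ times their distance. Divide $\partial K$ into arcs $\Gamma_j$ with lengths in $[R,2R]$. Let $\omega_j$ be the total turning of the boundary within arc-distance $CR$ of $\Gamma_j$. The whole boundary turns through $2\pi$, so $\sum_j\omega_j\le C$.

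The points $x$ with $|s(x)|\le4R$ and $p\in\Gamma_j$ form a set of diameter at most $10R$, which meets each level curve in length at most $CR$. The integral of $|\E f_x(\Pi\cap K)-g(s(x))|$ over this set is therefore at most
\[
CR\int_{\R}\bigl(v(\sigma)-v(\sigma-8R\omega_j)\bigr)\,d\sigma\le CR^2\omega_j\sup v\le C\omega_j\lambda\eps_R .
\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{The constant and corner terms}
We now find the limit of $\rho_R(tK)$ by integral geometry. Let $dm$ be the invariant measure on orientation-preserving rigid motions, normalized as Lebesgue measure on translations times probability measure on rotations. Let $T$ be a convex polygon. We allow a point or a segment, the boundary of a segment being traversed twice. Let $n(m)$ be the number of crossings of $\partial(mT)$ with $\partial K$, which is even for almost every $m$, and put
\[
Z_T(K):=\int\bigl(n(m)/2-1\bigr)_+\,dm .
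\]
The kinematic formula and Poincar\'e's formula \cite[Chapters~6 and~7]{Santalo} state that
\[
\int\one_{mT\cap K\ne\emptyset}\,dm=A(K)+\frac{P(K)P(T)}{2\pi}+A(T),\qquad\int n(m)\,dm=\frac2\pi P(K)P(T).
\]
If $K$ does not fit inside $T$, then subtracting the motions with $n(m)>0$ gives
\begin{equation}\label{Eq:Kinematic}
\int\one_{mT\subset K}\,dm=A(K)-\frac{P(K)P(T)}{2\pi}+A(T)+Z_T(K).
\end{equation}
Write $Z_T(\alpha)$ for $Z_T$ of an infinite wedge with exterior angle $\alpha$.

\begin{lemma}\label{Lem:Corners}
Let $K$ be $1$-round, with exterior angles $\alpha_i$, and let $T$ have at most $k$ vertices and diameter at most $4R$. Then $Z_T(\alpha_i)\le Ck^2R^2\alpha_i^2$, and $Z_T(tK)\le Ck^2R^2$ for $t\ge CR$. Moreover,
\[
Z_T(tK)\to\sum_iZ_T(\alpha_i)\quad\text{as }t\to\infty .
\]
If $K$ is a polygon then equality holds for $t\ge C_KR$, where $C_K$ depends only on $K$.
\end{lemma}
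\begin{proof}
For almost every $m$ we have $n(m)\le2k$, and all the crossings lie on a boundary arc of length $CR$. Fix an arc $\Gamma$ of length $CR$ with total turning $\alpha$. We claim that the motions whose crossings all lie on $\Gamma$ contribute at most $Ck^2R^2\alpha^2$ to $Z_T$.

This is immediate if $\alpha\ge1$. Otherwise choose coordinates in which all tangents to $\Gamma$ are within $\alpha$ of the horizontal and the body lies above. A side of $mT$ that crosses $\Gamma$ at a steeper inclination enters the body if it points upwards and leaves if it points downwards. Going round $mT$, entries and exits alternate, while the upward sides form one stretch and the downward sides another. So if $n(m)\ge4$, some side meeting $\Gamma$ is within $\alpha$ of the horizontal. For each side this confines the rotation to a set of measure $C\alpha$, and then the translation to a set of area $CR^2\alpha$. This proves the claim. Both bounds follow by covering the boundary with arcs of bounded overlap.

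The claim also shows that, for a polygon, only motions placing $T$ within $CR$ of a vertex contribute. This gives the last assertion.

In general, fix $\eta>0$ and select the finitely many corners with $\alpha_i\ge\eta$. Near each of them $tK$ converges to a wedge, so the contribution of the motions within $CR$ of that corner converges to $Z_T(\alpha_i)$. For large $t$, an arc of length $CR$ avoiding the selected corners turns by at most $2\eta$. So all other motions contribute at most $Ck^2R^2\eta$. Let $\eta\to0$.
\end{proof}

\begin{prop}\label{Prop:Limit}
For each $R$ and $\lambda$ there are numbers $\delta_R$ and $\kappa_R(\alpha)$ such that, for every $1$-round $K$,
\[
\rho_R(tK)\to c_R(K):=\delta_R+\sum_i\kappa_R(\alpha_i)\quad\text{as }t\to\infty,
\]
and $|\delta_R|+\sum_i|\kappa_R(\alpha_i)|\le C\lambda\eps_R$. If $K$ is a polygon then $\rho_R(tK)=c_R(K)$ for $t\ge C_KR$.
\end{prop}
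\begin{proof}
A connected set $Y\subset X$ is a cluster when no other point of $X$ is adjacent to it. Expanding this condition by inclusion--exclusion gives
\[
M_R(X)=\sum_{S\subset X}m_R(S),\qquad m_R(S):=\sum_Y(-1)^{\#(S\setminus Y)} .
\]
The second sum is over the connected $Y\subset S$ of size $R$ such that every point of $S\setminus Y$ is adjacent to $Y$. Thus $|m_R(S)|\le2^{\#S}$, and $m_R(S)=0$ if $\diam S>4R$.

Let $\mu$ be the signed measure on sets $S=\{0,x_2,\dots,x_k\}$, $k\ge1$, with density $\lambda^km_R(S)/k!$. It is rotation invariant, and every power of $k$ is $|\mu|$-integrable. By the Mecke formula and the convexity of $K$,
\begin{equation}\label{Eq:Series}
\E M_R(\Pi\cap tK)=\iint\one_{m(\conv S)\subset tK}\,dm\,\mu(dS).
\end{equation}
Insert \eqref{Eq:Kinematic} and use Lemma~\ref{Lem:Corners}. Since $\rho_R(tK)$ is bounded in $t$, comparison of the coefficients of $t^2$ and $t$ gives $a_R=\int d\mu$ and
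\[
\rho_R(tK)=\int\bigl(A(\conv S)+Z_{\conv S}(tK)\bigr)\,\mu(dS)\qquad(t\ge20R).
\]
The convergence, and the equality for polygons, now follow with
\[
\delta_R:=\int A(\conv S)\,\mu(dS),\qquad\kappa_R(\alpha):=\int Z_{\conv S}(\alpha)\,\mu(dS).
\]

Proposition~\ref{Prop:Uniform} gives $|c_R(K)|\le C\lambda\eps_R$ for every $1$-round $K$. Taking a disc bounds $\delta_R$. Any subfamily of the $\alpha_i$ is the family of all exterior angles of some $1$-round body: attach tangent caps to the unit disc over non-overlapping arcs of lengths $\alpha_i$. This is possible because $\sum_i\alpha_i\le2\pi$ and $\cos(\alpha_i/2)\ge1/\Lambda$. So the positive and the negative $\kappa_R(\alpha_i)$ can be bounded separately.
\end{proof}

\section{The length of the tree on Poisson points}
Here we sum over sizes and integrate over the range. With all coefficients evaluated at $\lambda=r^2$, define
\begin{align*}
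\beta&:=\sum_R\int_0^\infty\frac{a_R}{r^2}\,dr,&\gamma&:=\sum_R\int_0^\infty\frac{b_R}{r}\,dr,\\
\delta&:=-\sqrt{\lambda_c}+\sum_R\int_0^\infty\delta_R\,dr,&\kappa(\alpha)&:=\sum_R\int_0^\infty\kappa_R(\alpha)\,dr .
\end{align*}
These converge absolutely by \eqref{Eq:Summable} and Propositions~\ref{Prop:Uniform} and~\ref{Prop:Limit}. They do not depend on $\Lambda$.

\begin{thm}\label{Thm:Poisson}
For every convex body $K\subset\R^2$, with exterior angles $\alpha_i$,
\[
F_K(t)=\beta A(K)t^2+\gamma P(K)t+\delta+\sum_i\kappa(\alpha_i)+Q_K(t),
\]
where the sum converges absolutely and $Q_K(t)\to0$ as $t\to\infty$. Moreover $\gamma>0$.
\end{thm}
\begin{proof}
After scaling we may assume that $K$ is $1$-round. Absolute convergence follows from Proposition~\ref{Prop:Limit} and \eqref{Eq:Summable}. The integrand in \eqref{Eq:Kruskal} decreases in $r$ and vanishes for $r>2\Lambda t$. So Lemma~\ref{Lem:Outside}(1), applied at $r=\sqrt t$, shows that the range $r\ge\sqrt t$ contributes $O(e^{-ct})$ to the mean. The possibility of an empty sample is also negligible. Writing $\lambda=r^2$ and $\tau=t/r$, we obtain
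\begin{equation}\label{Eq:Truncated}
F_K(t)=-\sqrt{\lambda_c}+\int_0^{\sqrt t}\bigl(\E N(\Pi\cap\tau K)-\one_{\lambda>\lambda_c}\bigr)\,dr+O(e^{-ct}).
\end{equation}

Let $R_*$ be the largest power of two with $20R_*\le\tau$, and let $N_*$ count the clusters of $\Pi\cap\tau K$ of diameter at least $R_*$. Then
\begin{equation}\label{Eq:Giant}
|\E N_*-\one_{\lambda>\lambda_c}|\le C\eps_{R_*}.
\end{equation}
Indeed, if $\lambda\in J(R_*)$ then $N_*$ is at most a sum of boundedly many $W_x$, and Lemma~\ref{Lem:Inside} applies. Otherwise use Lemma~\ref{Lem:Outside} with $D=\tau K$, together with $N_*\le CR_*^2$.

Now $N=N_*+\sum_{R<R_*}M_R$. The integrals defining the constants also have exponentially small tails beyond $\sqrt t$. So, up to $O(e^{-ct})$, the remainder $Q_K(t)$ is the integral over $0<r<\sqrt t$ of
\begin{multline}\label{Eq:Remainder}
\sum_{R<R_*}\bigl(\rho_R(\tau K)-c_R(K)\bigr)+\bigl(\E N_*-\one_{\lambda>\lambda_c}\bigr)\\
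-\sum_{R\ge R_*}\bigl(a_RA(K)\tau^2+b_RP(K)\tau+c_R(K)\bigr).
\end{multline}
Assign the middle term to the index $R_*$. By \eqref{Eq:Giant} and Propositions~\ref{Prop:Uniform} and~\ref{Prop:Limit}, the terms with index $R$ are bounded by $C(1+\lambda)\eps_R$, uniformly in $t$. For fixed $R$ and $r$ they tend to zero as $t\to\infty$. By \eqref{Eq:Summable} and dominated convergence, $Q_K(t)\to0$.

For the sign of $\gamma$, cut a $2t\times t$ rectangle into two squares, containing samples $X$ and $X'$. Then $N_r(X)+N_r(X')-N_r(X\cup X')$ is at least the number of two-point components with one point in each square. For $1\le r\le2$ this number has mean at least $ct$. By \eqref{Eq:Truncated}, the mean lengths for the two squares together exceed that for the rectangle by at least $ct-O(\sqrt t)$. The expansion says that the excess is $2\gamma t+O(1)$.
\end{proof}

\section{The remainder for a polygon}
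For a polygon, small clusters are accounted for exactly, so the remainder comes from clusters comparable in size to the domain. In this section we bound it on both sides. The lower bound uses an inclusion--exclusion combination of the rectangles $K_j:=[0,j]\times[0,5]$, in which all the other terms cancel.

\begin{thm}\label{Thm:Exponent}
For every convex polygon $K$ and all large $t$,
\begin{equation}\label{Eq:Upper}
|Q_K(t)|\le C\sum_{R\ge ct}w\bigl(R/\log^4R\bigr)\log^8R ,
\end{equation}
with constants depending on $K$. For all large $t$,
\begin{equation}\label{Eq:Lower}
Q_{K_5}(t)-2Q_{K_3}(t)+Q_{K_1}(t)\ge c\,w\Bigl(\frac{t}{2\sqrt{\lambda_c}}\Bigr).
\end{equation}
Consequently $\limsup_{t\to\infty}\log|Q_K(t)|/\log t\le-1/\nu<0$ for every convex polygon $K$, with equality for at least one of $K_1$, $K_3$ and $K_5$.
\end{thm}
\begin{proof}
By the last part of Proposition~\ref{Prop:Limit}, only indices $R\ge ct/r$ contribute to \eqref{Eq:Remainder}. The first term of $\eps_R$ is supported where $r$ is of order $1$, and its integral gives the sum in \eqref{Eq:Upper}. Since $r\le\sqrt t$, the second term contributes $O(e^{-c\log^2t})$. This is absorbed by the lower bound in Lemma~\ref{Lem:Window}.

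For \eqref{Eq:Lower}, take $r\le\sqrt t$ and $\tau=t/r$. Let $X$ and $X'$ be the sets of points of $\Pi$ in $[0,3\tau]\times[0,5\tau]$ and $[2\tau,5\tau]\times[0,5\tau]$. Form a bipartite multigraph whose vertices are the clusters of $X$ and those of $X'$. Each cluster of $X\cap X'$ gives an edge, joining the two clusters that contain it. Every adjacent pair in $X\cup X'$ lies in $X$ or in $X'$, so the multigraph has $N(X\cup X')$ components. Its number of independent cycles is therefore
\[
\Delta:=N(X\cup X')-N(X)-N(X')+N(X\cap X')\ge0 .
\]
The area, perimeter, constant and corner terms cancel in $F_{K_5}-2F_{K_3}+F_{K_1}$. So by \eqref{Eq:Truncated}, the left side of \eqref{Eq:Lower} equals $\int_0^{\sqrt t}\E\Delta\,dr+O(e^{-ct})$.

Put $\ell=t/(2\sqrt{\lambda_c})$ and let $\lambda\in I(\ell)$, so that $\ell\le\tau\le C\ell$. Consider two events. The first is that an occupied circuit in $[\frac12\tau,\frac92\tau]^2$ surrounds $(\frac32\tau,\frac72\tau)^2$. The second is that $[\frac74\tau,\frac{13}4\tau]\times[2\tau,3\tau]$ has a vacant horizontal crossing. They are independent, and each has probability at least $c$ by (F2) and Harris--FKG.

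Suppose that both occur. The vacant crossing divides the clusters of $X\cap X'$ into upper and lower ones. The circuit gives a closed walk in the multigraph, which traverses an edge each time it crosses the vertical line at $\frac52\tau$. This walk uses lower edges an odd number of times in total. In a forest a closed walk uses every edge an even number of times, so $\Delta\ge1$. Thus $\E\Delta\ge c$ on a set of $r$ of measure at least $c\,w(\ell)$, which proves \eqref{Eq:Lower}.

The final assertion follows from the two bounds, Lemma~\ref{Lem:Window} and the definition of $\nu$, since $R$ runs over powers of two.
\end{proof}

In particular $\nu$ does not depend on the choice of the small constant $\eps_0$. If $w(\ell)=\ell^{-3/4+o(1)}$, as expected, then the largest of the three remainders has absolute value $t^{-3/4+o(1)}$.

\section{The length of the tree on a fixed number of points}
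At this precision a sample of fixed size differs from a Poisson sample. In this section we show that only the constant term changes.

\begin{thm}\label{Thm:Binomial}
Let $X_n$ consist of $n$ independent uniform points in a convex body $K\subset\R^2$ with exterior angles $\alpha_i$. Then, as $n\to\infty$,
\[
\E L(X_n)=\beta\sqrt{A(K)n}+\gamma P(K)+\Bigl(\delta+\frac\beta8+\sum_i\kappa(\alpha_i)+o(1)\Bigr)\sqrt{\frac{A(K)}{n}} .
\]
\end{thm}
\begin{proof}
Take $K$ to be $1$-round and define $t$ by $A(K)t^2=n$. We must show that $t\,\E L(X_n)-F_K(t)\to\beta/8$. Use $\lambda$, $\tau$ and $R_*$ as in the proof of Theorem~\ref{Thm:Poisson}. We compare $\tau X_n$ with $\Pi\cap\tau K$, which has $n$ points on average.

Restrict both samples to a region occupying a fraction $q\le\frac12$ of $\tau K$. The first law has a density $\varrho$ with respect to the second, depending only on the number of points in the region. We claim that
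\begin{equation}\label{Eq:Chi}
\E(\varrho-1)^2\le8q^2 .
\end{equation}
We use the Charlier--Parseval method of \cite{ZH}. Write $h(z)=\bigl((1+qz)e^{-qz}\bigr)^n=\sum_jh_jz^j$, so that $h_0=1$ and $h_1=0$. Expansion in Charlier polynomials gives $\E\varrho^2=\sum_jj!\,h_j^2(nq)^{-j}$. Also $|h(z)|^2\le e^{nq^2|z|^2}$. Integrating this against the complex Gaussian density proportional to $e^{-2nq^2|z|^2}$ gives $\sum_jj!\,h_j^2(2nq^2)^{-j}\le2$, and \eqref{Eq:Chi} follows.

For $R\le R_*$, the region $B(x,4R)\cap\tau K$ has $q\le16R^2/\tau^2\le\frac12$. Apply \eqref{Eq:Chi}, Lemma~\ref{Lem:Local}(1) and the Cauchy--Schwarz inequality to $f_x$, and integrate over $x$. This gives
\begin{equation}\label{Eq:Compare}
|\E M_R(\tau X_n)-\E M_R(\Pi\cap\tau K)|\le C\eps_R .
\end{equation}

The estimates \eqref{Eq:Truncated} and \eqref{Eq:Giant} also hold for $\tau X_n$. Inside the window, apply \eqref{Eq:Chi} to each $W_x$. For the remaining estimates, conditioning the Poisson sample to have $n$ points multiplies probabilities by at most $C\sqrt n\le C\sqrt\lambda R_*$, and this factor is absorbed by the bounds of Lemma~\ref{Lem:Outside}.

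Now fix $R$ and $\lambda$. The formula \eqref{Eq:Series} for $\tau X_n$ has the extra factor $n(n-1)\cdots(n-k+1)/n^k$, where $k=\#S$. Its deficit from $1$ is at most $k(k-1)/2n$, and is asymptotic to this. As $A(\tau K)=n/\lambda$, dominated convergence gives
\[
\E M_R(\tau X_n)-\E M_R(\Pi\cap\tau K)\to-\frac1{2\lambda}\int k(k-1)\,d\mu=-\frac\lambda2a_R''(\lambda).
\]
By \eqref{Eq:Compare} and \eqref{Eq:Summable}, we may sum this over $R$ and integrate over $r$.

The function $a_R$ is a power series vanishing at $0$. Both $a_R$ and $a_R''$ decay exponentially, by Proposition~\ref{Prop:Uniform} and \eqref{Eq:Compare}, and hence so does $a_R'$. Two integrations by parts therefore give
\[
-\int_0^\infty\frac\lambda2a_R''\,dr=-\frac14\int_0^\infty\lambda^{1/2}a_R''\,d\lambda=\frac1{16}\int_0^\infty\lambda^{-3/2}a_R\,d\lambda=\frac18\int_0^\infty\frac{a_R}{r^2}\,dr .
\]
The sum over $R$ is $\beta/8$, as required.
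\end{proof}

\end{document}
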